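\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,enumerate,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{When the Frankl--Wilson exponent holds for intervals modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of a prime $p$ and let $L$ be an interval of $s$ residues modulo $q$. We prove that $q$-modular $L$-avoiding $L$-intersecting systems on $n$ points have size $O(n^s)$ if and only if $s$ or $q-s$ has exactly one nonzero digit in base $p$. In every other case we construct systems of size $n^{s+1-o(1)}$. We also determine exactly when the bound $O(n^s)$ holds for $q$-modular $L$-differencing Sperner systems, for every arithmetic progression $L$. In particular, for intervals of size at least $q/p$, a sufficient condition of Xu and Yip is also necessary. The main ingredient is a construction that turns any $s$-wise balanced design into a modular intersecting system of size $n^{s+1-o(1)}$.
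\end{abstract}

\maketitle

\section{Introduction}

In this paper $p$ is a prime, $q=p^k$, and $v_p$ is the $p$-adic valuation. We write $[n]=\{1,\ldots,n\}$. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

Let $L$ be a set of residues modulo $q$. A family $\cF\subseteq 2^{[n]}$ is \emph{$q$-modular $L$-avoiding $L$-intersecting} if $|A|\notin L\pmod q$ for all $A\in\cF$, while $|A\cap B|\in L\pmod q$ for all distinct $A,B\in\cF$. For $L\subseteq[q-1]$, it is \emph{$q$-modular $L$-differencing Sperner} if $|A\setminus B|\in L\pmod q$ for all distinct $A,B\in\cF$. Denote the largest sizes of such families by $I_q(n,L)$ and $S_q(n,L)$, respectively.

When $q$ is a prime, both quantities are $O(n^{|L|})$, by theorems of Frankl and Wilson~\cite{FW}, Deza, Frankl, and Singhi~\cite{DFS}, and Frankl~\cite{F85}. We call $|L|$ the \emph{Frankl--Wilson exponent}. A basic problem for prime powers is to decide for which $L$ this exponent remains valid. Kutin~\cite{K} showed that it fails for some $L$. For intervals, the most studied case, the following upper bounds are known; see \cite[Corollary 9.1]{BFKS} and \cite[Theorem 1.4]{XY}.

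\begin{thm}[Babai/Frankl/Kutin/\v{S}tefankovi\v{c}]\label{BFKS}
If $L=\{0,1,\ldots,s-1\}$ with $s<q$, then $I_q(n,L)\le\sum_{i=0}^{2s}\binom ni$.
\end{thm}

\begin{thm}[Xu/Yip]\label{XY}
Let $L=\{b-s+1,\ldots,b\}$ with $s\le b<q$. If $p\nmid\binom bs$, then $S_q(n,L)\le\sum_{i=0}^s\binom{n-1}{i}$.
\end{thm}

Further upper bounds for intervals appear in \cite{FHR,XY}. We know of no earlier lower bound for an interval beyond the easy $\Omega(n^s)$, so these results leave open whether $s$ is the true exponent for all intervals. Our first theorem shows that it is not, and identifies all the exceptions. For $1\le s<q$, put
\[
r=\lfloor\log_p s\rfloor,\qquad s^*=\min\big\{p^r\lceil s/p^r\rceil,\ q-1\big\}.
\]
Thus $s\le s^*<2s$. We keep this notation throughout.

\begin{thm}\label{main}
Let $L$ be an interval of $s$ residues modulo $q$, where $1\le s<q$.
\begin{enumerate}[(i)]
\item If $s$ or $q-s$ has exactly one nonzero digit in base $p$, then $I_q(n,L)=\Theta(n^s)$.
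\item Otherwise, $I_q(n,L)\ge n^{s+1}e^{-O(\sqrt{\log n})}$.
\end{enumerate}
In both cases, $I_q(n,L)\le\sum_{i=0}^{s^*}\binom ni$.
\end{thm}

For Sperner systems the position of the interval matters as well. The next theorem gives the optimal hypothesis for a bound of order $n^s$.

\begin{thm}\label{sperner}
Let $L=\{b-s+1,\ldots,b\}$, where $1\le s\le b<q=p^k$.
\begin{enumerate}[(i)]
\item If $v_p\big(\binom bs\big)<k-r$, then $S_q(n,L)=\Theta(n^s)$.
\item If $v_p\big(\binom bs\big)\ge k-r$, then $S_q(n,L)\ge n^{s+1}e^{-O(\sqrt{\log n})}$.
\end{enumerate}
In both cases, $S_q(n,L)\le\sum_{i=0}^{s^*}\binom ni$.
\end{thm}

If $s\ge q/p$, then $k-r=1$. In this range, therefore, the conclusion of Theorem~\ref{XY} fails for large $n$ whenever its hypothesis fails. Theorem~\ref{AP} extends the classification to all arithmetic progressions, and Theorem~\ref{hamming} treats Hamming distances.

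When $s^*=s+1$, the two bounds have the same exponent. This gives infinitely many cases in which the exponent is determined and exceeds $|L|$.

\begin{cor}\label{exact}
Let $q=p^2$ and $s=ap-1$, where $2\le a\le p-1$. For every interval $L$ of $s$ residues modulo $q$, we have $I_q(n,L)=n^{s+1-o(1)}$.
\end{cor}

We do not close the gap between $s+1$ and $s^*$ in general. We also do not settle the question in \cite[Question 2]{BFKS}, which asks for an exponent linear in $|L|$ for arbitrary $L$ modulo $p^2$.

\subsection*{Structure of the paper}
Section~\ref{background} discusses related work and explains the approach. Section~\ref{prelim} collects the facts we need about binomial coefficients and designs. The upper bounds are proved in Section~\ref{upper}. Section~\ref{construction} contains the construction and the proofs of Theorems~\ref{main} and~\ref{sperner}. Section~\ref{applications} gives two further applications.

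\section{Background and overview of the paper}\label{background}

\subsection{Upper bounds and their tightness}
Babai, Frankl, Kutin, and \v{S}tefankovi\v{c}~\cite{BFKS} bound modular intersecting systems using \emph{separating polynomials}. These have smaller $p$-adic valuation at the size of a set than at every allowed intersection size. Xu and Yip~\cite{XY} adapted the method to Sperner systems. Our upper bounds are a direct application of it, with a binomial coefficient as the polynomial. The new point is a converse: whenever this polynomial of degree $s$ fails to separate, the bound $O(n^s)$ is false.

For an interval of size $s$, Xu and Yip \cite[Theorem 6.1]{XY} obtained the exponent
\[
\mu_q(s)=s+q/p^j-p^{v_p(s)},
\]
where the $j$th of the $k$ base-$p$ digits of $s$, read from the left, is the first one different from $p-1$. They asked whether their bound is tight when $s>p$ and $\mu_q(s)>s$ \cite[Remark 6.2]{XY}. As far as the exponent is concerned, both answers occur.

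\begin{ex}
Let $q=2^k$ with $k\ge3$, and let $s=q-3$. Then $\mu_q(s)=s+1$, and Theorem~\ref{main}(ii) shows that this exponent is best possible. In contrast, let $q=p^2$ with $p\ge3$, and let $s=2p-1$. Then $\mu_q(s)=3p-2$, while the true exponent is $2p$ by Corollary~\ref{exact}.
\end{ex}

\subsection{From designs to set systems}
An \emph{$s$-wise balanced design} on $[K]$ is a family $\cB$ of subsets of $[K]$ of size at least $s$, called \emph{blocks}, such that each $s$-subset of $[K]$ lies in exactly one block.

Our proof has two steps. First, the failure of separation turns out to be the only $p$-adic condition needed for a design whose block sizes are allowed modulo $q$ and whose order $K$ is the prescribed forbidden residue. The design then exists by a theorem of Glock, K\"uhn, Lo, and Osthus~\cite{GKLO}, which extends Keevash's existence theorem~\cite{Kee}.

Second, we convert this fixed design into a large set system. It is standard to obtain set systems and low-rank matrices from the cosets of a collection of subspaces; see for example Bukh~\cite{B}. This gives exponent $s+1$ when the blocks come from the hyperplanes of a vector configuration of rank $s+1$. A general design has no such representation. For exact intersection sizes this is a real obstacle, as shown by Frankl~\cite{F84}; see also the recent work of Kupavskii and Terekhov~\cite{KT}. We overcome it modulo $q$ by representing each block separately. Each point of the design chooses a block to follow while reading a long word, and inconsistent choices leave fewer than $s$ points, which is an allowed number.

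\begin{rem}
Two recent papers concern neighboring questions. Ge, Xu, and Zhao~\cite{GXZ} proved the sharp bound $\binom ns$ for non-modular $[s]$-differencing Sperner systems with $n\ge2s-1$. Rakhmonov and Yip~\cite{RY} resolved Bukh's question on cubic lower bounds for low-rank matrices with three off-diagonal values over $\F_p$. In both settings the exponent cannot exceed the number of allowed values.
\end{rem}

\section{Preliminaries}\label{prelim}

\subsection{Binomial coefficients}
We use Kummer's theorem: $v_p\big(\binom bs\big)$ is the number of carries when $s$ and $b-s$ are added in base $p$. In particular, $p\nmid\binom bs$ if and only if each digit of $s$ is at most the corresponding digit of $b$. Also, $v_p\big(\binom{p^m}{i}\big)=m-v_p(i)$ for $1\le i\le p^m$.

\begin{lem}\label{binom}
Let $1\le s<q$.
\begin{enumerate}[(a)]
\item If $y\equiv y'\pmod q$, then $\binom ys\equiv\binom{y'}s\pmod{p^{k-r}}$. In particular, $p^{k-r}$ divides $\binom ys$ whenever $y\in\{0,\ldots,s-1\}\pmod q$.
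\item We have $v_p\big(\binom{q+s-p^r}{s}\big)=k-r$.
\end{enumerate}
\end{lem}

\begin{proof}
Vandermonde's identity gives
\[
\binom{y+q}s-\binom ys=\sum_{i=1}^s\binom qi\binom y{s-i}
\]
for every integer $y$. Since $v_p(i)\le r$ for $1\le i\le s$, each term is divisible by $p^{k-r}$. This proves (a).

For (b), put $j=s-p^r$. Then $s!\binom{q+j}s$ is the product of the numbers $q+i$ with $-p^r<i\le j$. For $i\ne0$ in this range, $v_p(q+i)=v_p(i)$. Hence the valuation in (b) equals
\[
k+v_p(j!)+v_p((p^r-1)!)-v_p(s!)=k-r-v_p\left(\binom{s}{p^r}\right)=k-r.\qedhere
\]
\end{proof}

\begin{defn}
A pair $(b,s)$ with $1\le s\le b<q$ is \emph{separated} modulo $q$ if $v_p\big(\binom bs\big)<k-\lfloor\log_ps\rfloor$.
\end{defn}

\begin{lem}\label{digits}
Let $1\le s<q$. The pair $(b,s)$ is separated for every $b$ with $s\le b<q$ if and only if $s$ or $q-s$ has exactly one nonzero digit in base $p$.
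\end{lem}

\begin{proof}
Number the digit positions $0,\ldots,k-1$ from the right, and put $v=v_p(s)$. When $s$ and $b-s$ are added, carries can come only out of positions $v,\ldots,k-2$. Thus $v_p\big(\binom bs\big)\le k-1-v$. If $s$ has one nonzero digit, then $v=r$, so $(b,s)$ is separated.

If $q-s$ has one nonzero digit, then the digits of $s$ above position $v$ all equal $p-1$, and those below it are zero. Every $b$ with $s\le b<q$ then dominates $s$ digit by digit, so $p\nmid\binom bs$.

Suppose that neither condition holds. Then $v<r$. If $r\le k-2$, take $b=p^{k-1}$, for which $v_p\big(\binom bs\big)=k-1-v\ge k-r$. If $r=k-1$, let $b$ be the least multiple of $p^{v+1}$ exceeding $s$. Since $q-s$ has a nonzero digit above position $v$, we have $b<s+p^{v+1}\le q$. In position $v$ the digit of $b$ is zero and that of $s$ is not, so $v_p\big(\binom bs\big)\ge1=k-r$.
\end{proof}

\subsection{Designs}
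Let $H$ be an $s$-uniform hypergraph with at least one edge. For $0\le i<s$, let $d_i(H)$ be the greatest common divisor, over all $i$-sets of vertices, of the number of edges containing that set. So $d_0(H)$ is the number of edges. We need the following case of \cite[Theorem 1.1]{GKLO}.

\begin{thm}[Glock/K\"uhn/Lo/Osthus]\label{GKLO}
Suppose that $K$ is sufficiently large in terms of $H$ and that $d_i(H)$ divides $\binom{K-i}{s-i}$ for all $0\le i<s$. Then $\binom{[K]}s$ can be partitioned into edge sets of copies of $H$.
\end{thm}

\begin{lem}\label{design}
Let $1\le s\le b<q$, and suppose that $(b,s)$ is not separated. Then there are an integer $K\equiv b\pmod q$ and an $s$-wise balanced design on $[K]$ whose block sizes lie in $\{q,q+1,\ldots,q+s-1\}$.
\end{lem}

\begin{proof}
Every pair $(b,1)$ is separated, so $s\ge2$. Let $H$ be the vertex-disjoint union of the following complete $s$-uniform hypergraphs: one on $q+s-p^r$ vertices and, for each $0\le j<s$, a further $p$ on $q+j$ vertices. Lemma~\ref{binom} gives $v_p(d_0(H))=k-r$. For $1\le i<s$, an $i$-set in a component with $q+i-1$ vertices lies in $\binom{q-1}{s-i}$ edges. This number is prime to $p$, and hence so is $d_i(H)$.

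Write $s!\prod_{i<s}d_i(H)=p^am$ with $p\nmid m$. Choose a large integer $K$ such that
\[
K\equiv b\pmod q,\qquad K\equiv s-1\pmod m.
\]
For each $i<s$, the integer $(s-i)!\binom{K-i}{s-i}$ is a multiple of $K-s+1$, and thus of $m$. So the divisibility conditions of Theorem~\ref{GKLO} hold at every prime other than $p$. At $p$ only the condition for $i=0$ needs checking. It holds because
\[
\binom Ks\equiv\binom bs\equiv0\pmod{p^{k-r}}.
\]
Apply Theorem~\ref{GKLO}, and take as blocks the vertex sets of the components of all the copies of $H$.
\end{proof}

\section{Upper bounds}\label{upper}

The following form of the separating polynomial argument of \cite{BFKS} covers all our settings. We identify sets with their characteristic vectors.

\begin{prop}\label{poly}
Let $1\le s<q$ and $\cF\subseteq2^{[n]}$. For each $A\in\cF$, let $\phi_A:\Q^n\to\Q$ be an affine function taking integer values on $\cF$, and let $s\le b_A<q$. Suppose that $\phi_A(A)\equiv b_A\pmod q$ and that $\phi_A(B)\in\{0,\ldots,s-1\}\pmod q$ for all $B\in\cF\setminus\{A\}$. Then
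\[
|\cF|\le\sum_{i=0}^{s^*}\binom ni.
\]
If every pair $(b_A,s)$ is separated, then $s^*$ can be replaced by $s$.
\end{prop}

\begin{proof}
We prove the second assertion first. Put $f_A(x)=\binom{\phi_A(x)}{s}\big/\binom{b_A}s$. By Lemma~\ref{binom}(a), the matrix $(f_A(B))_{A,B\in\cF}$ has $p$-integral entries and is congruent to the identity modulo $p$. It is therefore nonsingular, and the $f_A$ are linearly independent as functions on $\{0,1\}^n$. They lie in the span of the multilinear monomials of degree at most $s$, which gives the bound.

For the first assertion, add $\max\{0,s^*-b_A\}$ to $\phi_A$. This constant is at most $s^*-s$. So the hypotheses now hold with $s^*$ in place of $s$ and $\max\{b_A,s^*\}$ in place of $b_A$. Either $s^*$ has one nonzero digit or $q-s^*=1$. By Lemma~\ref{digits} all the new pairs are separated, and the second assertion applies.
\end{proof}

\section{Proof of Theorem~\ref{main} and Theorem~\ref{sperner}}\label{construction}

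The main work is the following proposition.

\begin{prop}\label{build}
Let $\cB$ be an $s$-wise balanced design on $[K]$, where $2\le s<K$. Put
\[
R=\{0,\ldots,s-1\}\cup\{|B|:B\in\cB\},
\]
and suppose that $K\notin R\pmod q$. For all large $n$ there is a uniform family $\cF\subseteq2^{[n]}$ with
\[
|\cF|\ge n^{s+1}e^{-O(\sqrt{\log n})}
\]
such that $|A|\equiv K\pmod q$ and $|A\cap A'|\in R\pmod q$ for all distinct $A,A'\in\cF$.
\end{prop}

We shall define a vector space $W$ and a set $Y(w)\subseteq[K]$ for each $w\in W$, with $Y(0)=[K]$ and $|Y(w)|\in R$ for $w\ne0$. We then find sets $A_w$ on a small ground set such that $|A_w\cap A_{w'}|\equiv|Y(w-w')|\pmod q$.

\subsection{Letters}
By Dirichlet's theorem, we can fix a prime $\ell>K$ with $\ell\equiv1\pmod q$. For $j\in[K]$, let
\[
u_j=(1,j,\ldots,j^{s-1})\in\F_\ell^s.
\]
Any $s$ of these vectors are linearly independent.

Let $h\ge K$ be an integer, to be chosen in terms of $n$. Take $\omega_1,\ldots,\omega_K\in\F_{\ell^h}$ linearly independent over $\F_\ell$. For $B\subseteq[K]$, let $V_B$ be the $\F_\ell$-span of $\{\omega_j:j\in B\}$, and put $V=V_{[K]}$. Let $\pi:V\to\F_\ell^s$ be the linear map with $\pi(\omega_j)=u_j$.

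A \emph{letter} is a linearized polynomial
\[
x(T)=c_0T+c_1T^\ell+\cdots+c_sT^{\ell^s},\qquad c_0,\ldots,c_s\in\F_{\ell^h},
\]
as in the rank-metric codes of Delsarte~\cite{D} and Gabidulin~\cite{G}. The letters form an $\F_\ell$-vector space $X$ of size $\ell^{(s+1)h}$. For $x\in X$ and $B\in\cB$, define
\begin{align*}
N(x)&=\{\theta\in V:x(\theta)=0\},\\
Z(x)&=\{j\in[K]:\omega_j\in N(x)\},\\
C_B(x)&=\{j\in B:u_j\in\pi(N(x)\cap V_B)\}.
\end{align*}
Here $N(x)$ is an $\F_\ell$-subspace of $V$. A nonzero letter has at most $\ell^s$ roots, so $\dim N(x)\le s$ if $x\ne0$. The definitions give
\begin{equation}\label{easy}
Z(x)\cap B\subseteq C_B(x),\qquad Z(0)=[K],\qquad C_B(0)=B.
\end{equation}
Call $x$ a \emph{$B$-letter} if $x\ne0$ and $\pi(N(x)\cap V_B)=\F_\ell^s$. Call $x$ a \emph{block letter} if it is a $B$-letter for some $B\in\cB$.

\begin{lem}\label{letters}
Let $x$ be a nonzero letter and let $B\in\cB$.
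\begin{enumerate}[(a)]
\item If $x$ is not a $B$-letter, then $|C_B(x)|<s$.
\item If $x$ is not a block letter, then $|Z(x)|<s$.
\item If $x$ is a $B$-letter, then $Z(x)\subseteq B=C_B(x)$. Moreover, for every block $B'\ne B$, we have $C_{B'}(x)\subseteq B\cap B'$, and $x$ is not a $B'$-letter.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because any $s$ of the $u_j$ span $\F_\ell^s$. If $|Z(x)|\ge s$, then some block contains $s$ elements of $Z(x)$. So (b) follows from (a) and~\eqref{easy}.

For (c), the equality $C_B(x)=B$ is immediate. Since $\dim(N(x)\cap V_B)\ge s\ge\dim N(x)$, we have $N(x)\subseteq V_B$, and hence $Z(x)\subseteq B$. It also follows that $N(x)\cap V_{B'}\subseteq V_{B\cap B'}$. Distinct blocks share fewer than $s$ points. So $\pi(V_{B\cap B'})$ is a proper subspace of $\F_\ell^s$, and it contains $u_j$ only when $j\in B\cap B'$.
\end{proof}

\subsection{Words}
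Let $W=X^h$, and let $w=(x_1,\ldots,x_h)\in W$. The \emph{exit time} of $j\in[K]$ is the least $t$ such that $j\notin Z(x_t)$. It is $\infty$ if there is no such $t$.

\begin{defn}\label{Y}
The set $Y(w)$ consists of those $j\in[K]$ for which one of the following holds.
\begin{itemize}
\item The exit time of $j$ is $\infty$.
\item The exit time $t$ of $j$ is finite, $x_t$ is a $B$-letter for a block $B$ containing $j$, and $j\in C_B(x_i)$ for all $i>t$.
\end{itemize}
\end{defn}

By Lemma~\ref{letters}(c), the block in the second case is unique. Clearly $Y(0)=[K]$.

\begin{lem}\label{words}
If $w\ne0$, then $Y(w)\in\cB$ or $|Y(w)|<s$.
\end{lem}

\begin{proof}
Let $x$ be the first nonzero letter of $w$. The points outside $Z(x)$ exit at this letter. If $x$ is not a block letter, then $Y(w)\subseteq Z(x)$, and Lemma~\ref{letters}(b) applies. So suppose that $x$ is a $B$-letter. Since $Z(x)\subseteq B$, we then have $Y(w)\subseteq B$.

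If every nonzero letter of $w$ is a $B$-letter, then $C_B(x_i)=B$ for all $i$, and so $Y(w)=B$.

Otherwise, let $x_t$ be the first nonzero letter that is not a $B$-letter. We claim that each $j\in Y(w)$ with exit time different from $t$ lies in $C_B(x_t)$. If the exit time of $j$ is less than $t$, then $j$ exits at a $B$-letter, and the claim is part of Definition~\ref{Y}. If the exit time is greater than $t$, then $j\in Z(x_t)\cap B\subseteq C_B(x_t)$.

There are now two cases. If $x_t$ is not a block letter, then no point of $Y(w)$ has exit time $t$. Hence $Y(w)\subseteq C_B(x_t)$, which has fewer than $s$ points by Lemma~\ref{letters}(a). If $x_t$ is a $B'$-letter with $B'\ne B$, then the points of $Y(w)$ with exit time $t$ lie in $B'$. Also $C_B(x_t)\subseteq B'$ by Lemma~\ref{letters}(c). Hence $Y(w)\subseteq B\cap B'$, which again has fewer than $s$ points.
\end{proof}

Although $W$ has dimension $(s+1)h^2$, the residue of $|Y(w)|$ can be read off from subspaces of codimension only about $h^2$.

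\begin{lem}\label{subspaces}
There is a list $U_1,\ldots,U_M$ of $\F_\ell$-subspaces of $W$, each of codimension at most $h^2+sh$, such that $M\le\ell^{O(h)}$ and
\[
|Y(w)|\equiv\#\{i\in[M]:w\in U_i\}\pmod q\qquad\text{for all }w\in W.
\]
The implied constant does not depend on $h$.
\end{lem}

\begin{proof}
Write $\ind{P}$ for $1$ if the statement $P$ holds and for $0$ otherwise. For $j\in B\in\cB$, let
\[
\Sigma_{B,j}=\{\theta\in V_B:\pi(\theta)=u_j\}.
\]
If $j\notin C_B(x)$, then $N(x)\cap\Sigma_{B,j}$ is empty. Otherwise it is an affine space over $\F_\ell$, so its size is a power of $\ell$. Since $\ell\equiv1\pmod q$, we obtain
\begin{equation}\label{affine}
\ind{j\in C_B(x)}\equiv\sum_{\theta\in\Sigma_{B,j}}\ind{x(\theta)=0}\pmod q
\end{equation}
for every letter $x$, including $x=0$.

Let $X_{B,j}$ be the set of $B$-letters $x$ with $x(\omega_j)\ne0$. This set is closed under multiplication by $\F_\ell^*$. Therefore
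\begin{equation}\label{lines}
\ind{x\in X_{B,j}}=\sum_{\Lambda}\big(\ind{x\in\Lambda}-\ind{x=0}\big),
\end{equation}
where $\Lambda$ runs over the one-dimensional subspaces of $X$ that meet $X_{B,j}$.

Sorting the points of $Y(w)$ by their exit times gives
\begin{align*}
|Y(w)|={}&\sum_{j=1}^K\prod_{i=1}^h\ind{x_i(\omega_j)=0}\\
&+\sum_{B\in\cB}\sum_{j\in B}\sum_{t=1}^h
\Big(\prod_{i<t}\ind{x_i(\omega_j)=0}\Big)\,
\ind{x_t\in X_{B,j}}\,
\Big(\prod_{i>t}\ind{j\in C_B(x_i)}\Big).
\end{align*}
Substitute \eqref{affine} and \eqref{lines}, and expand. As $|\Sigma_{B,j}|\le\ell^K$, there are at most
\[
K+2|\cB|Kh\,\ell^{(s+1)h}\ell^{Kh}=\ell^{O(h)}
\]
terms. Each has the form $\pm\ind{w\in U}$ for a subspace $U$ of $W$.

An equation $x_i(\theta)=0$ has codimension at most $h$ over $\F_\ell$. Each term imposes one such equation on every letter, except on at most one letter $x_t$, where the condition has codimension at most $(s+1)h$. Thus $U$ has codimension at most $(h-1)h+(s+1)h=h^2+sh$. Finally, replace each negative term by $q-1$ positive copies of it.
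\end{proof}

\begin{proof}[Proof of Proposition~\ref{build}]
Take as ground set the disjoint union $\Omega$ of the quotient spaces $W/U_1,\ldots,W/U_M$. For $w\in W$, let $A_w\subseteq\Omega$ consist of the coset $w+U_i$ in each $W/U_i$. All these sets have size $M$. By Lemma~\ref{subspaces},
\[
|A_w\cap A_{w'}|=\#\{i:w-w'\in U_i\}\equiv|Y(w-w')|\pmod q.
\]
Taking $w=w'$ gives $M\equiv K\pmod q$. For $w\ne w'$, Lemma~\ref{words} gives $|A_w\cap A_{w'}|\in R\pmod q$. Since $K\notin R\pmod q$, the sets $A_w$ are distinct. There are $|W|=\ell^{(s+1)h^2}$ of them.

We have $|\Omega|\le\ell^{h^2+ch}$ for a constant $c>0$ independent of $h$. Given a large $n$, let $h$ be the largest integer with $\ell^{h^2+ch}\le n$, and regard $\Omega$ as a subset of $[n]$. Then $h\ge K$ and $h^2=\log_\ell n-O(\sqrt{\log n})$, which gives the required size.
\end{proof}

\subsection{Completing the proofs}

\begin{cor}\label{lower}
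Let $1\le s\le b<q$. There are uniform families $\cF\subseteq2^{[n]}$ of size $\Omega(n^s)$ such that $|A|\equiv b\pmod q$ and $|A\cap B|\in\{0,\ldots,s-1\}\pmod q$ for all distinct $A,B\in\cF$. If $(b,s)$ is not separated, there are such families of size at least $n^{s+1}e^{-O(\sqrt{\log n})}$.
\end{cor}

\begin{proof}
The first assertion is standard. For large $n$, choose a power of two $Q$ with $n/(2b)<Q\le n/b$, and a set $E\subseteq\F_Q$ of size $b$. The graphs in $E\times\F_Q$ of the polynomials of degree less than $s$ are $Q^s$ sets of size $b$. Any two of them share fewer than $s$ points. The second assertion follows from Lemma~\ref{design} and Proposition~\ref{build}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sperner}]
For the upper bounds, apply Proposition~\ref{poly} with $b_A=b$ and
\[
\phi_A(x)=b-\sum_{i\in A}(1-x_i),
\]
so that $\phi_A(B)=b-|A\setminus B|$. For the lower bounds, use the families of Corollary~\ref{lower}. Their distinct members satisfy $|A\setminus B|\equiv b-|A\cap B|\in L\pmod q$.
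\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $L\equiv\{a,\ldots,a+s-1\}\pmod q$ with $0\le a<q$. Given a $q$-modular $L$-avoiding $L$-intersecting family, put $\phi_A(x)=\sum_{i\in A}x_i-a$. Let $b_A$ be the least nonnegative residue of $|A|-a$, so that $s\le b_A<q$. Proposition~\ref{poly} and Lemma~\ref{digits} give the upper bounds.

For the lower bounds, take a family from Corollary~\ref{lower} on $n-a$ points and add the remaining $a$ points to every member. In case (i), use $b=s$. In case (ii), use Lemma~\ref{digits} to choose $b$ such that $(b,s)$ is not separated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
Both $s=(a-1)p+(p-1)$ and $q-s=(p-a)p+1$ have two nonzero digits, and $s^*=ap=s+1$. Apply Theorem~\ref{main}.
\end{proof}

\section{Applications to arithmetic progressions and restricted symmetric differences}\label{applications}

\subsection{Arithmetic progressions}
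Xu and Yip \cite[Theorem 1.6]{XY} gave a sufficient condition for $S_q(n,L)=O(n^{|L|})$ when $L$ is an arithmetic progression. Here is the exact condition.

\begin{thm}\label{AP}
Let $L=\{a,a+d,\ldots,a+(s-1)d\}\subseteq[q-1]$, where $s\ge2$ and $d\ge1$. Put $t=v_p(d)$. If $v_p(a)<t$, then $S_q(n,L)\le n+1$. Otherwise, let $b$ be the integer with
\[
0\le b<p^{k-t},\qquad bd\equiv a+(s-1)d\pmod q.
\]
Then $S_q(n,L)=\Theta(n^s)$ if $v_p\big(\binom bs\big)<k-t-r$, and $S_q(n,L)\ge n^{s+1-o(1)}$ if not.
\end{thm}

\begin{proof}
If $v_p(a)<t$, then $L$ lies in a single nonzero residue class modulo $p^t$. The last assertion of Theorem~\ref{sperner}, for this modulus and an interval of size one, gives the bound $n+1$.

Otherwise, put $q'=p^{k-t}$ and $L'=\{b-s+1,\ldots,b\}$. Then $L\equiv dL'\pmod q$. As $0\notin L\pmod q$, we have $b\ge s$. Choose an integer $e$ with $ed/p^t\equiv1\pmod{q'}$. In a $q$-modular $L$-differencing Sperner system, all the numbers $|A\setminus B|$ are divisible by $p^t$. So Proposition~\ref{poly} applies modulo $q'$ with $b_A=b$ and $\phi_A(B)=b-e|A\setminus B|/p^t$. This gives the upper bound.

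Conversely, replacing each point by $d$ copies multiplies all differences by $d$. Hence $S_q(n,L)\ge S_{q'}(\lfloor n/d\rfloor,L')$, and the lower bounds follow from Theorem~\ref{sperner}.
\end{proof}

\subsection{Restricted symmetric differences}
As in \cite{XY}, let $f_{L,q}(n)$ be the largest size of a family in $2^{[n]}$ whose distinct members satisfy $|A\triangle B|\in L\pmod q$.

\begin{thm}\label{hamming}
If $p$ is odd, then Theorem~\ref{sperner} also holds with $f_{L,q}(n)$ in place of $S_q(n,L)$.
\end{thm}

\begin{proof}
For fixed $A$, the number $b-|A\triangle B|$ is an affine function of the characteristic vector of $B$. So Proposition~\ref{poly} gives the upper bounds. The families of Corollary~\ref{lower} are uniform, and hence satisfy $|A\triangle B|=2|A\setminus B|$. Replace each point by $(q+1)/2$ copies. This enlarges the ground set by a constant factor, and the symmetric differences now have size $(q+1)|A\setminus B|\in L\pmod q$.
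\end{proof}

\end{document}
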